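\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

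\begin{document}

\title[Sparse Bergman-inner families]{Weighted Bergman spaces:
sparse Bergman-inner families and Beurling-Lax representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov represented each shift-invariant subspace $\cM$ of the
vector-valued Bergman space with kernel $(1-z\overline w)^{-\nu}$ by a sequence
$\Theta_0,\Theta_1,\dots$ of functions, its Bergman-inner family. We determine
how much of this family is needed. The members with indices in a nonempty set
$\Lambda$ generate $\cM$, for every $\cM$, if and only if $\nu\le3$ or $\Lambda$
is infinite. For each $\nu>3$ there is a single scalar zero-based subspace which
is not generated by $\cM\ominus z^m\cM$ for any $m$. For all $\nu$, the members
with indices in a slowly growing geometric sequence give an exact and nearly
isometric representation of $\cM$.
\end{abstract}

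\maketitle

\section{Introduction}\label{S:Intro}

By the theorem of Beurling, Lax and Halmos \cite{Beurling,Lax,Halmos}, a
shift-invariant subspace $\cM$ of the vector-valued Hardy space $H^2(\cY)$ is
described by one inner function $\Theta$. One way to see this is to split $\cM$
into the orthogonal pieces
\begin{equation}\label{Ek}
\cE_k=z^k\cM\ominus z^{k+1}\cM\qquad(k\ge0)
\end{equation}
and to observe that $\cE_k=z^k\Theta\,\cU$, with $\Theta$ and the coefficient
space $\cU$ independent of $k$.

For real $\nu\ge1$ and a Hilbert space $\cY$, let $\cA_\nu(\cY)$ be the space of
$\cY$-valued analytic functions $f=\sum f_jz^j$ on the unit disk $\bbD$ with
$$
\|f\|_\nu^2=\sum_{j\ge0}\mu_j\|f_j\|^2<\infty,\qquad
\mu_j=\frac{j!\,\Gamma(\nu)}{\Gamma(j+\nu)}.
$$
Thus $\cA_1(\cY)=H^2(\cY)$. For $\nu>1$ the norm is that of $L^2(dA_\nu)$, where
$dA_\nu=\frac{\nu-1}{\pi}(1-|z|^2)^{\nu-2}dA$ and $dA$ is area measure. The space
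$\cA_\nu=\cA_\nu(\C)$ is often written $A^2_\alpha$, with $\alpha=\nu-2$.
Invariant subspaces are closed and invariant under multiplication by $z$, and
$[E]$ is the smallest one containing a set $E$.

An invariant subspace $\cM\subset\cA_\nu(\cY)$ is still the orthogonal sum of the
spaces \eqref{Ek}, but each of them now has its own representing function. There
are Hilbert spaces $\cU_k$ and operator-valued analytic functions $\Theta_k$ such
that $u\mapsto z^k\Theta_ku$ is unitary from $\cU_k$ onto $\cE_k$, and so
\begin{equation}\label{BB}
\cM=\Big\{\sum_{k\ge0}z^k\Theta_ku_k\colon\ \sum_{k\ge0}\|u_k\|^2<\infty\Big\}
\quad\text{isometrically.}
\end{equation}
This is the Beurling-Lax theorem of Ball and Bolotnikov \cite{BB}, who call
$\{\Theta_k\}$ the \emph{Bergman-inner family} of $\cM$ and, for integer $\nu$,
realize it by a time-varying linear system. For any $\nu$ one may take
$\cU_k=\cE_k$ and $\Theta_k(z)u=z^{-k}u(z)$. Note that $\Theta_k\cU_k\subset\cM$.
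The theorem was extended to other weights in \cite{BB2}. Representations of $\cM$
as the range of a partially isometric multiplier on a Hardy space, whose
multiplicity is in general infinite, appear in \cite{BB3,Sarkar,CHS}.

Whether the first member $\Theta_0$ generates $\cM$ has been studied at length.
It does for $\nu=2$, by Aleman, Richter and Sundberg \cite{ARS}, and for
$\nu\le3$, by Shimorin \cite{Sh1,Sh2}. Hedenmalm and Zhu \cite{HZ} showed that it
need not for $\nu>6$, and Hedenmalm and Perdomo \cite{HP} lowered this bound to
about $3.04$. Recently Lin, Xu and Yu \cite{LXY} proved Shimorin's conjecture
that it need not for any $\nu>3$. Xu and Yu \cite{XY} then found, for $\nu>3$ and
each $m$, a $z^m$-invariant subspace $\cM$ which $\cM\ominus z^m\cM$ does not
generate under multiplication by $z^m$. These results leave open what lies
between $\Theta_0$ and the whole family. In particular, they do not say whether
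some number $m=m(\nu)$ of members always suffices.

Our aim is to settle this and to remove most of the family from \eqref{BB}. There
are three results.

\smallskip
{\bf (1)} \emph{Every infinite subfamily generates $\cM$}, for every $\nu$ and
every $\cY$, however sparse the subfamily is. Indeed, each $f\in\cM$ is within
$e^{(\nu-1)/2}\|z^kf\|_\nu$ of a polynomial multiple of $\Theta_k$
(Theorem \ref{T:approx}).

\smallskip
{\bf (2)} \emph{For $\nu>3$, no finite subfamily does in general.} There is one
zero-based subspace $\cM\subset\cA_\nu$ such that, for every $m$, the functions
$\Theta_0,\dots,\Theta_{m-1}$ have infinitely many common zeros which are not
zeros of $\cM$ (Theorem \ref{T:single}). Thus $\cM\ne[\cM\ominus z^m\cM]$ for all
$m$. The case $m=1$ gives the failure proved in \cite{LXY}, and the general case
implies the failure proved in \cite{XY}. Together with (1) and Shimorin's
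theorem, this yields our main result, Theorem \ref{T:main}: \emph{the members
$\Theta_k$, $k\in\Lambda$, generate every $\cM$ if and only if $\nu\le3$ or
$\Lambda$ is infinite.}

\smallskip
{\bf (3)} \emph{Logarithmically many members give an exact representation.}
Formula \eqref{BB} remains true, with norms preserved up to a factor $1\pm\ve$,
if $\Theta_k$ is held constant between consecutive terms of a geometric sequence
of ratio about $1+(\ve/6\nu)^2$. For $\nu>1$ the logarithmic order cannot be
lowered (Theorem \ref{T:frozen}).

\smallskip
Most of the work goes into (2), where we must produce reproducing kernels with
zeros of arbitrarily high order. Some ingredients have precedents. The
integral studied in Section \ref{S:angular} occurs in \cite{LXY}, where the
counterexample also comes from a limit of zero sets crowding the boundary. The
polynomials used in Lemma \ref{L:pass}(2) are those of Lin, Lu and Zu \cite{LLZ}.
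Moving an example to the boundary by disk automorphisms, so that a compact
perturbation disappears, is used in \cite{XY}. The expansion \eqref{expand} is
the one underlying \cite{Sh1}.

Section \ref{S:angular} follows the argument of a trigonometric integral; this is
where the value $\nu=3$ appears. Section \ref{S:flat} uses it to construct a
measure whose balayage has a very flat maximum. Section \ref{S:kernels} converts
such measures into zeros of reproducing kernels. The Beurling-Lax theorems are
proved in Section \ref{S:BL}, and Section \ref{S:sys} interprets them in terms of
linear systems. In Sections \ref{S:angular}--\ref{S:kernels} we assume that
$\nu>3$.

\section{The argument of an angular integral}\label{S:angular}

We begin with the classical formula \cite[3.892.1]{GR}
\begin{equation}\label{Omega}
\Omega(\lambda):=\int_0^\pi e^{i\lambda\theta}\sin^{\nu-2}\theta\,d\theta
=\frac{\pi\,2^{2-\nu}\,\Gamma(\nu-1)\,e^{i\pi\lambda/2}}
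{\Gamma(\frac{\nu+\lambda}2)\,\Gamma(\frac{\nu-\lambda}2)}.
\end{equation}
The zeros of $\Omega$ are simple and lie at $\pm(\nu+2j)$, $j\ge0$. On the closed
upper half-plane with these points removed, let $\chi$ be the continuous branch
of $\arg\Omega-\pi$ which equals $-\pi$ on the imaginary axis. As $s\to\infty$ we
have $s^{\nu-1}\Omega(b+is)\to\Gamma(\nu-1)$, and hence $\chi(b+is)\to-\pi$,
locally uniformly in $b\in\R$.

\begin{lemma}\label{L:arg}
\begin{enumerate}
\item If $k\ge1$ is an integer and $|b-2k|\le1$, then
$\chi(b+i0)\ge\frac\pi2(b-2k)$. The inequality is strict if $\Omega(b)=0$.
\item For each $b\ge1$ there is $s_*(b)\ge0$ such that $\partial_s\chi(b+is)$ is
positive for $0<s<s_*(b)$ and negative for $s>s_*(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1):]
On the positive axis, $\chi$ has slope $\pi/2$ between the zeros of $\Omega$. It
drops by $\pi$ across each zero, and its vertical limit at the zero is the mean
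of the two one-sided limits. Since $\nu>3$, at most $k-1$ zeros lie in
$[0,2k+1]$. Hence $\chi(b+i0)\ge-\pi+\frac\pi2b-\pi(k-1)$, strictly so at a zero.

\smallskip\noindent\emph{Proof of (2):}
Put $L=\Gamma'/\Gamma$, $H(u,y)=\re L(\frac12+u+iy)$, $y=s/2$ and
$u_\pm=(\nu-1\pm b)/2$. Then $|u_-|<u_+$, and \eqref{Omega} gives
$2\partial_s\chi=H(u_-,y)-H(u_+,y)$. By the reflection formula
$L(\frac12+z)-L(\frac12-z)=\pi\tan\pi z$,
\begin{equation}\label{dchi}
2\partial_s\chi=\frac{a}{\cosh2\pi y+\cos2\pi u_-}-B(y),\qquad
B(y)=H(u_+,y)-H(|u_-|,y),
\end{equation}
where $a=\pi\sin2\pi u_-$ if $u_-<0$ and $a=0$ otherwise. With
$\omega(v)=\frac\pi2\cosh^{-2}\pi v$ we have
$$
L'(\tfrac12+z)=\int_0^\infty\frac{te^{-zt}\,dt}{2\sinh(t/2)}
=\int_\R\frac{\omega(v)\,dv}{z+iv}\qquad(\re z>0).
$$
Integrating the real part over $|u_-|<\re z<u_+$, we get
$$
B(y)\cosh^2\pi y=\int_0^\infty\log\frac{|u_++iv|}{|u_-+iv|}\,
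\Big(\frac1{(1-\xi)^2}+\frac1{(1+\xi)^2}\Big)\omega(v)\,dv,
$$
where $\xi=\tanh\pi y\tanh\pi v$. This is positive and strictly increasing for
$y>0$. On the other hand, $\cosh^2\pi y/(\cosh2\pi y+\cos2\pi u_-)$ is
nonincreasing. By \eqref{dchi}, the function $\cosh^2(\pi y)\,\partial_s\chi$ is
negative if $a\le0$ and strictly decreasing if $a>0$. It is negative somewhere,
since $\chi(b+i0)>-\pi$ by (1).
\end{proof}

Fix an integer $m\ge1$ and put $N=2m+1$. Given a real function $s(b)$, write
$\Omega_b=\Omega(b+is(b))$ and
\begin{equation}\label{cpm}
c_+(b)=-\pi\,\frac{\im(e^{i\pi b}\overline{\Omega_b})}{\sin\pi b},\qquad
c_-(b)=-\pi\,\frac{\im\Omega_b}{\sin\pi b}.
\end{equation}

\begin{proposition}\label{P:path}
There is a real trigonometric polynomial $s$ of period $2N$ such that:
\begin{enumerate}
\item for $n=2,\dots,N-1$, the function $t\mapsto\im\Omega(n+it)$ changes sign at
$t=s(n)$;
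\item $\im\Omega_1>0>\im\Omega_N$;
\item the functions $c_\pm$, extended by continuity to $2,\dots,N-1$, are
positive on $(1,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find a smooth $s\ge0$ on $[1,N]$. In terms of $\chi=\chi(b+is(b))$,
\begin{equation}\label{cpm2}
c_+=\pi|\Omega_b|\,\frac{\sin(\pi b-\chi)}{\sin\pi b},\qquad
c_-=\pi|\Omega_b|\,\frac{\sin\chi}{\sin\pi b}.
\end{equation}
For $b\in[1,N]\setminus\{2,\dots,N-1\}$ write $b=2k+\delta$ with $1\le k\le m$
and $0<|\delta|\le1$. Put $l_-=\min(0,\pi\delta)$ and $l_+=\max(0,\pi\delta)$.
Let $U_b$ be the set of $t\ge0$ such that $\Omega(b+it)\ne0$,
$$
\chi(b+it)>l_-,\quad\text{and}\quad\chi(b+it')<l_+\ \text{ for all }t'\ge t.
$$
If $s(b)\in U_b$, then $l_-<\chi<l_+$, which gives (3) at $b$, or (2) if $b$ is
an endpoint. By Lemma \ref{L:arg} we have $\chi(b+i0)>l_-$, and $U_b$ is an
interval. It contains each $t>s_*(b)$ for which $l_-<\chi(b+it)<l_+$, and such
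$t$ exist. A positive element of $U_b$ belongs to $U_{b'}$ for $b'$ near $b$.
Since the sets $U_b$ are convex, a partition of unity reduces the problem to the
following one. Near each $n\in\{2,\dots,N-1\}$, find a smooth $s$ which satisfies
(1) at $n$, has $c_\pm(n)>0$, and has $s(b)\in U_b$ for $b\ne n$.

Suppose first that $\chi(n+it)>0$ for some $t>0$. Then $\chi(n+it_0)=0$ for some
$t_0>s_*(n)$, and $\partial_s\chi<0$ there, which gives (1). By the implicit
function theorem we can solve $\chi(b+is(b))=\frac12\sin\pi b$ near $n$, with
$s(n)=t_0$ and $\partial_s\chi<0$. Then $s(b)\in U_b$ for $b\ne n$, and
\eqref{cpm2} gives $c_\pm(n)\ge\frac\pi2|\Omega_n|$.

Otherwise Lemma \ref{L:arg} shows that $n$ is even, $\Omega(n)\ne0$, $\chi(n)=0$,
and $\chi(n+it)<0$ for all $t>0$. Take $s=0$ near $n$. Then (1) holds because
$e^{\pi t/2}\im\Omega(n+it)$ is odd in $t$. For real $b$ near $n$ we have
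$\chi(b)=\frac\pi2(b-n)$, so $c_\pm(n)=\frac\pi2|\Omega_n|$. Also
$0<\partial_b\chi<\pi$ in a complex neighborhood of $n$. This gives
$\chi(b+it')<l_+$ for $0\le t'\le t_1$ and $b\ne n$ near $n$, with some fixed
$t_1>0$. For $t'\ge t_1$ the same inequality holds by continuity. So $0\in U_b$.

Finally, the functions $(b-1)(N-b)c_\pm(b)$ extend to positive continuous
functions on $[1,N]$. They depend continuously on $s\in C^1[1,N]$, as long as the
values of $s$ at the integers are fixed. We may therefore replace $s$ by a
$C^1$-close trigonometric polynomial with the same values at $1,\dots,N$.
\end{proof}

\section{Measures with flat balayage}\label{S:flat}

For a measure $\sigma$ on the upper half-plane and $x\in\R$, put
$$
\fB(x)=\int\im\frac1{x-z}\,d\sigma,\qquad a_n=\int\im z^n\,d\sigma,\qquad
Q(x)=\int\im\frac{xz^N}{x-z}\,d\sigma.
$$
Up to a constant factor, $\fB$ is the balayage of $\sigma$. The finite geometric
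series gives
\begin{equation}\label{geom}
\fB(x)=\sum_{n=1}^{N-1}a_nx^{-n-1}+x^{-N-1}Q(x)\qquad(x\ne0).
\end{equation}
Call an analytic function $F$ on the half-plane \emph{rapidly decreasing} if
$(1+|z|)^lF(z)$ is bounded for every $l$. We write $X\asymp Y$ if $X/Y$ lies
between two positive constants.

\begin{proposition}\label{P:flat}
For each $m\ge1$ there are $\eta>0$ and a zero-free rapidly decreasing $F$ such
that, for $d\sigma=|F|^2(\im z)^{\nu-2}dA$,
\begin{equation}\label{flat}
\frac{a_1}{x^2+\eta^2}-\fB(x)\asymp(1+x^2)^{-m-1}\qquad(x\in\R).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a family of measures.}
Take $s$ from Proposition \ref{P:path}. Let $\ell_n$ be real trigonometric
polynomials of the same period with $\ell_n(n')=\delta_{nn'}$ for $1\le n'\le N$.
For $\tau=(\tau_2,\dots,\tau_{N-1})\in\R^{N-2}$ put $s_\tau=s+\sum\tau_n\ell_n$.
For $\ve>0$ define
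$$
F(z)=\exp\Big(-\frac\nu2\zeta-\frac\ve4\zeta^2
+\frac i2\int_0^\zeta s_\tau(\ve\xi)\,d\xi\Big),\qquad\zeta=\log z=t+i\theta.
$$
This function is zero-free and rapidly decreasing, and
$d\sigma=e^{-\ve t^2/2}\rho(\ve t,\theta)\,dt\,d\theta$ with
$$
\rho(b,\theta)=\sin^{\nu-2}\theta\,\exp\Big(\frac{\ve\theta^2}2
-\int_0^\theta\re s_\tau(b+i\ve\vartheta)\,d\vartheta\Big).
$$
For bounded $(\ve,\tau)$ we have $\rho\asymp\sin^{\nu-2}\theta\le\sin\theta$. As
$(\ve,\tau)\to0$, the functions $\rho/\sin\theta$ and $\partial_b\rho/\sin\theta$
converge, uniformly on $\R\times(0,\pi)$, to the corresponding functions for
$\rho^0=e^{-s(b)\theta}\sin^{\nu-2}\theta$. Put
$\rho_n(b)=\int_0^\pi\rho\sin n\theta\,d\theta$, and define $\rho_n^0$ likewise.
If $Z$ is a standard Gaussian variable, then
\begin{equation}\label{an}
a_n=\sqrt{2\pi/\ve}\;e^{n^2/2\ve}\;\Ex\rho_n(n+\sqrt\ve Z).
\end{equation}
As $\ve\to0$, the expectation tends to $\im\Omega(n+is_\tau(n))$, uniformly for
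bounded $\tau$. Hence, for each small $\gamma>0$ and all sufficiently small
$\ve$,
\begin{equation}\label{faces}
\text{$a_n$ has strictly opposite signs on the faces $\tau_n=\pm\gamma$ of
$[-\gamma,\gamma]^{N-2}$}
\end{equation}
for $n=2,\dots,N-1$. Also $a_1>0>a_N$ when $(\ve,\tau)$ is small.

\smallskip
\emph{Step 2: if $(\ve,\tau)$ is small and $a_2=\dots=a_{N-1}=0$, then
$\fB(x)<a_1/x^2$ for all $x\ne0$.}
All limits in this step are taken as $(\ve,\tau)\to0$ through such parameters.
Write $x=\pm e^{b/\ve}$ and $v=b/\ve-t$. Then
$$
|x|\im\frac1{x-z}=\Pi(v,\theta):=\frac{\sin\theta}{2(\cosh v\mp\cos\theta)}
=\sum_{n\ge1}(\pm1)^{n-1}e^{-n|v|}\sin n\theta,
$$
and $\Pi\sin\theta\le1$.

If $b\le0$, then $|x|\fB(x)\le C\ve^{-1/2}$, whereas
$a_1/|x|\ge c\,\ve^{-1/2}e^{1/2\ve}$ by \eqref{an}. If $b\ge N+\frac34$, we use
$|x-z|\ge|x|\sin\theta$ to get
$$
|Q(x)-a_N|\le\int\frac{|z|^{N+1}}{|x-z|}\,d\sigma
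\le C\ve^{-1/2}e^{N^2/2\ve-1/4\ve}=o(|a_N|).
$$
So $Q(x)<0$, and \eqref{geom} applies because $N+1$ is even. It remains to treat
$0\le b\le N+\frac34$.

Let $\Pi^\flat$ be obtained from $\Pi$ by removing, for $v>0$ only, the terms
$n\le N$ of the series. Then
$|\Pi^\flat|\sin\theta\le C\min(e^v,e^{-(N+1)v})$. Put $\theta_+=\pi-\theta$ and
$\theta_-=\theta$. For noninteger $b\in(-1,N+1)$ we have
\begin{equation}\label{mellin}
\int_\R\Pi^\flat(v,\theta)e^{bv}dv+\sum_{n=1}^N\frac{(\pm1)^{n-1}\sin n\theta}{n-b}
=\frac{\pi\sin b\theta_\pm}{\sin\pi b}.
\end{equation}
Indeed, for $|b|<1$ the left side is the Fourier sine series
$\sum(\pm1)^{n-1}\frac{2n}{n^2-b^2}\sin n\theta$ of the right side, and the rest
follows by analytic continuation. Now
\begin{equation}\label{d}
d(b):=e^{b^2/2\ve}|x|\Big(\frac{a_1}{x^2}-\fB(x)\Big)
=G-g_N-\sum_{n=2}^{N-1}(\pm1)^{n-1}g_n-g^\flat,
\end{equation}
where
\begin{align*}
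G(b)&=\int_0^\infty e^{(1-b)v-\ve v^2/2}\rho_1(b+\ve v)\,dv,\\
g_n(b)&=\int_0^\infty e^{(b-n)v-\ve v^2/2}\rho_n(b-\ve v)\,dv
=\frac{e^{(b-n)^2/2\ve}}\ve\int_{-\infty}^be^{-(a-n)^2/2\ve}\rho_n(a)\,da,\\
g^\flat(b)&=\int_\R\int_0^\pi\Pi^\flat(v,\theta)e^{bv-\ve v^2/2}
\rho(b-\ve v,\theta)\,d\theta\,dv.
\end{align*}
By dominated convergence,
$g^\flat\to\iint\Pi^\flat e^{bv}\rho^0(b,\theta)\,d\theta\,dv$ uniformly on
$[0,N+\frac34]$. In the same way, for each $\delta>0$, we have
$G\to\rho_1^0/(b-1)$ uniformly on $[1+\delta,N+\frac34]$ and
$g_N\to\rho_N^0/(N-b)$ uniformly on $[0,N-\delta]$.

For $2\le n\le N-1$, the function $g_n$ is the only solution of
$\ve g'+(n-b)g=\rho_n$ that is bounded at $-\infty$. This is Stein's equation for
the normal law, and $\Ex\rho_n(n+\sqrt\ve Z)=0$ by hypothesis. Its solution is
given by Mehler's formula (see \cite[Chapter 3]{NP}),
$$
g_n(b)=-\int_0^1\Ex\rho_n'\big(n+r(b-n)+\sqrt{\ve(1-r^2)}\,Z\big)\,dr,
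$$
as one checks by differentiating $\Ex\rho_n(n+r(b-n)+\sqrt{\ve(1-r^2)}\,Z)$ in
$r$. Since $\rho_n^0(n)=0$, it follows that $g_n\to\rho_n^0/(n-b)$ uniformly on
all of $[0,N+\frac34]$. Combining these limits with \eqref{mellin} and
\eqref{cpm}, we obtain
\begin{equation}\label{dlim}
d\to c_\pm>0\quad\text{uniformly on }[1+\delta,N-\delta].
\end{equation}

Two end intervals remain. There is a constant $C_0$ such that, eventually,
$|d-G|\le C_0$ on $[0,2]$ and $|d+g_N|\le C_0$ on $[2,N+\frac34]$. There are also
$c,\delta_0>0$ such that, eventually, $\rho_1\ge c$ on $\R$ and $\rho_N\le-c$ on
$[N-\delta_0,N+\delta_0]$. Fix $0<\delta<\min(\delta_0,1)$ with
$c/(2\delta)>C_0$, and put $J=\int_0^\infty e^{-\delta v-\ve v^2/2}dv$, so that
$J\to1/\delta$. On $[0,1+\delta]$ we have $G\ge cJ$. For $b\ge N-\delta$, the
mass of $e^{-(a-N)^2/2\ve}da$ on $\{|a-N|>\delta_0\}$ is negligible compared with
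its mass on $(-\infty,b]$. Hence eventually $-g_N\ge cJ/2$ for these $b$. So
$d>0$ on both end intervals, and \eqref{dlim} completes Step 2.

\smallskip
\emph{Step 3: the choice of $\eta$.}
Fix $\gamma$ and $\ve$ so that \eqref{faces} holds and Step 2 applies on the
cube. For small $\eta>0$, the Poincar\'e-Miranda theorem \cite{Kulpa} and
\eqref{faces} give a point $\tau$ of the cube at which
$$
a_n=a_1\eta^{-1}\im(i\eta)^n\qquad(n=2,\dots,N-1),
$$
since the right sides are $O(\eta^2)$. Let $\eta\to0$ along a sequence for which
these points converge to some $\tau^0$. Step 2 applies to $\tau^0$. Hence the
corresponding function $Q^0$ is negative for $x\ne0$. It is continuous and tends
to a negative limit at $\pm\infty$. Formula \eqref{geom}, applied to
$\sigma-a_1\eta^{-1}\delta_{i\eta}$, gives
$$
x^{N+1}\Big(\frac{a_1}{x^2+\eta^2}-\fB(x)\Big)
=\frac{a_1}\eta\im\frac{x(i\eta)^N}{x-i\eta}-Q(x).
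$$
The right side tends to $-Q^0(x)$ uniformly on $\R$, because
$|x/(x-z)|\le1/\sin\theta$. Moreover $\fB\le\int(\im z)^{-1}d\sigma$ is bounded
uniformly in $\tau$, and $a_1$ is bounded below. So the left side of \eqref{flat}
exceeds $1$ when $|x|$ and $\eta$ are less than some fixed $x_0>0$. This proves
\eqref{flat} for small $\eta$ in our sequence.
\end{proof}

\section{Reproducing kernels with zeros of high order}\label{S:kernels}

Let $\bs_w$ and $\bk_w$ be the reproducing kernels of $H^2$ and $\cA_\nu$, and let
$k_\cM$ be that of a subspace $\cM\subset\cA_\nu$. Integrals over the unit circle
$\bbT$ are taken with respect to normalized arc length. We work with two classes
of norms.

For $f\in H^\infty$, let $M_f\colon H^2\to\cA_\nu$ be multiplication by $f$, a
compact operator, and put $A_f=I+M_f^*M_f$. The inner product
$$
(p,p')_f=\langle A_fp,p'\rangle_{H^2}
=\int_\bbT p\overline{p'}+\int_\bbD p\overline{p'}\,|f|^2dA_\nu
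$$
on $H^2$ has the reproducing kernel $K_f(\cdot,w)=A_f^{-1}\bs_w$.

Let $\cQ$ be the set of polynomials without zeros on $\bbT$. Multiplication by
$q\in\cQ$ is bounded below on $\cA_\nu$, and $q\cA_\nu$ is the invariant subspace
of finite codimension defined by the zeros of $q$ in $\bbD$. If $K^q$ is the
kernel of $\cA_\nu$ for the norm $\|qp\|_\nu$, then
\begin{equation}\label{kq}
k_{q\cA_\nu}(z,w)=q(z)\overline{q(w)}K^q(z,w).
\end{equation}

\begin{definition}
Let $w_1,\dots,w_m\in\bbD$. For a kernel $K$ put
$\mathcal J(K)=(\partial_z^jK(0,w_i))_{0\le j<i\le m}$. We say that
$f\in H^\infty$ is \emph{H-regular} for these points if $\mathcal J(K_f)=0$ and
the real differential of $f\mapsto\mathcal J(K_f)$ at $f$ is onto. We say that
$q\in\cQ$ is \emph{B-regular} if the same holds for $q\mapsto\mathcal J(K^q)$,
with polynomial variations. For $m=0$ the conditions are void.
\end{definition}

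Surjectivity is always witnessed by a finite-dimensional affine family, which we
parametrize by $\tau\in\R^d$ near $0$. Two standard facts will be used
repeatedly.

\smallskip
(F1) Suppose that $\Phi_n\to\Phi$ in $C^1$ near $0\in\R^d$, that $\Phi(0)=0$, and
that $d\Phi(0)$ is onto. Then for large $n$ there are $\tau_n\to0$ with
$\Phi_n(\tau_n)=0$ and $d\Phi_n(\tau_n)$ onto.

(F2) Let $G_n(\tau)\ge cI$, $c>0$, be operator polynomials of degree at most two
whose coefficients converge strongly to those of $G(\tau)$, and let $x_n\to x$.
Then $G_n(\tau)^{-1}x_n\to G(\tau)^{-1}x$ in $C^1$.

\smallskip\noindent
The first follows from the inverse function theorem, and the second from
$\partial G^{-1}=-G^{-1}(\partial G)G^{-1}$. Convergence of functions and kernels
below is locally uniform.

\begin{lemma}\label{L:pass}
Fix $w_1,\dots,w_m$.
\begin{enumerate}
\item If $q$ is B-regular, there are $\ve_n\to0$ and H-regular polynomials $f_n$,
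with regularity witnessed by polynomial variations, such that
$\ve_n^{1/2}f_n\to q$ and $\ve_n^{-1}K_{f_n}\to K^q$.
\item If $f$ is H-regular, there are B-regular $q_n$ with $q_n\to f$ and
$K^{q_n}\to K_f$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1):]
Let $q_\tau$ be a witnessing family. Define $W_\ve\colon H^2\to\cA_\nu$ by
$W_\ve z^k=(\ve+\mu_k)^{-1/2}z^k$. As $\ve\to0$, the contractions $W_\ve$ and
$W_\ve^*$ converge strongly to the unitary operators $W_0$ and $W_0^*$. The
kernel for the squared norm $\ve\|p\|_{H^2}^2+\|q_\tau p\|_\nu^2$ is
$\langle G_\ve^{-1}W_\ve^*\bk_w,W_\ve^*\bk_z\rangle$, where
$$
G_\ve=I-W_\ve^*W_\ve+(q_\tau W_\ve)^*(q_\tau W_\ve)\ge cI.
$$
This kernel is $\ve^{-1}K_{q_\tau/\sqrt\ve}$ for $\ve>0$ and $K^{q_\tau}$ for
$\ve=0$. Now apply (F2) and (F1).

\smallskip\noindent\emph{Proof of (2):}
Let $f_\tau$ be a witnessing family, let $f_\tau^{(n)}$ be its Fej\'er means, and
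put $q_{n,\tau}=f_\tau^{(n)}+\mu_n^{-1/2}z^n$. These polynomials lie in $\cQ$ for
large $n$ and tend to $f_\tau$ in $\bbD$. Define the isomorphism
$W_n\colon H^2\to\cA_\nu$ by $W_nz^k=(\mu_n/\mu_{n+k})^{1/2}z^k$. Its diagonal
entries $(\mu_k\mu_n/\mu_{n+k})^{1/2}$ decrease in $k$ and tend to $\mu_k^{1/2}$
as $n\to\infty$. Since $\mu_k\to0$, we get $W_n\to M_1$ in norm. As $M_1$ is
compact, it follows that $f_\tau^{(n)}W_n\to M_{f_\tau}$ in norm. The operators
$V_n=\mu_n^{-1/2}z^nW_n$ are isometries, and $V_n^*\to0$ strongly, so
$\|V_n^*M_{f_\tau}\|\to0$. Therefore
$$
G_n:=(q_{n,\tau}W_n)^*(q_{n,\tau}W_n)\to I+M_{f_\tau}^*M_{f_\tau}=A_{f_\tau}
$$
in norm, coefficientwise in $\tau$. We have
$K^{q_{n,\tau}}(z,w)=\langle G_n^{-1}W_n^*\bk_w,W_n^*\bk_z\rangle$ and
$W_n^*\bk_w\to\bs_w$. So (F2) and (F1) apply again.
\end{proof}

Next we express Proposition \ref{P:flat} in terms of $A_f$. Put
$X=(1-z)^mH^\infty$ and $\kappa_j=(1+z)^j/(1-z)^{j+1}$ for $0\le j<m$. For
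$f\in X$ define
\begin{equation}\label{Psi}
\Psi_j(f)=\kappa_j(0)-\int_\bbD\kappa_j\overline{h_f}\,|f|^2dA_\nu,\qquad
h_f=A_f^{-1}1.
\end{equation}

\begin{lemma}\label{L:gadget}
There is $\phi\in X$ with $\phi(0)\ne0$ at which
$\Psi=(\Psi_0,\dots,\Psi_{m-1})$ vanishes and has surjective real differential.
\end{lemma}

\begin{proof}
Take $F$ and $\eta$ from Proposition \ref{P:flat}, and let
$\mathfrak c(z)=i\eta\frac{1+z}{1-z}$. The pullback of $\eta a_1^{-1}\sigma$ under
$\mathfrak c$ is $|\widetilde F|^2dA_\nu$, where $\widetilde F$ is a constant
multiple of $(1-z)^{-\nu}F\circ\mathfrak c$. Dividing \eqref{flat} by
$a_1/(x^2+\eta^2)$ gives
$$
D(\zeta):=1-\int_\bbD\frac{1-|z|^2}{|\zeta-z|^2}\,|\widetilde F|^2dA_\nu
\asymp|1-\zeta|^{2m}\qquad(\zeta\in\bbT\setminus\{1\}).
$$
Let $g$ be the outer function with $|g|^2=D$ and $g(0)>0$. Then
$|g|\asymp|1-z|^m$ in $\bbD$, so $\phi=\widetilde F/g$ belongs to $X$ and has no
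zeros in $\bbD$. For every polynomial $p$, the definition of $D$ gives
$(pg,g)_\phi=\int_\bbT p=p(0)$. Since $g$ is outer, it follows that
$h:=h_\phi=g(0)g$.

Let $\kappa$ be a linear combination of the $\kappa_j$, and let $\Psi_\kappa$ be
the same combination of the $\Psi_j$. On $\bbT$ we have
$\overline{\kappa_j}=\zeta(\zeta+1)^j/(\zeta-1)^{j+1}$, so
\begin{equation}\label{hk}
h\overline\kappa\in zH^\infty.
\end{equation}
Let $r\to1$ in the identity $\kappa(0)=(\kappa(r\,\cdot),h)_\phi$. By dominated
convergence and \eqref{hk}, we get $\Psi_\kappa(\phi)=0$.

Put $e=\kappa-A_\phi^{-1}M_\phi^*(\phi\kappa)$. Then $e(0)=\Psi_\kappa(\phi)=0$,
and $e\ne0$ if $\kappa\ne0$, because then $\kappa\notin H^2$. Differentiating
\eqref{Psi} in the direction $\dot f\in X$ gives
$$
d\Psi_\kappa(\phi)\dot f=-\int_\bbD2\re(\dot f\overline\phi)\,e\overline h\,dA_\nu.
$$
Suppose that $d\Psi(\phi)$ is not onto. Then the real part of this expression
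vanishes identically for some $\kappa\ne0$. Using both $\dot f$ and $i\dot f$, we
obtain
\begin{equation}\label{degenerate}
\int_\bbD\dot f\,\overline\phi\,\re(e\overline h)\,dA_\nu=0\qquad(\dot f\in X).
\end{equation}

Let $p$ be a polynomial divisible by $(1-z)^m$. Then $pe\in H^2$ and
$(pe,h)_\phi=p(0)e(0)=0$. The definition of $e$ and \eqref{hk} give
$$
\int_\bbT ph\overline e+\int_\bbD ph\overline e\,|\phi|^2dA_\nu
=\int_\bbT ph\overline\kappa=0.
$$
Adding these two identities and using \eqref{degenerate} with $\dot f=p\phi$, we
find that $\int_\bbT p\re(e\overline h)=0$. Such $p$ are dense in $H^2$, and
$e\overline h\in L^2(\bbT)$. Hence $\re(e\overline h)=0$ on $\bbT$. Thus $R=e/h$ is
purely imaginary on $\bbT$, and $(1-z)^{2m}R\in H^2$. Since
$\zeta^{-m}(1-\zeta)^{2m}$ is real on $\bbT$, the function $(1-z)^{2m}R$ is a
polynomial of degree at most $2m$. So $R=iP\circ\mathfrak c$ for a real
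polynomial $P$. Its degree $d$ is positive, because $R\ne0$ and $R(0)=0$.

In the half-plane, \eqref{degenerate} now shows that
$$
\int F_1\overline F\,\im P\,(\im z)^{\nu-2}dA=0
$$
for every rapidly decreasing $F_1$. Write $F=\int_0^\infty a(t)e^{itz}dt$, where
$a\in C^\infty(\R)$ vanishes for $t\le0$. Take
$F_1=\int_0^\infty a_*(t)e^{itz}dt$ with arbitrary $a_*\in C_c^\infty(0,\infty)$.
Plancherel's theorem gives
$$
P(i\partial_t)(t^{1-\nu}a)=t^{1-\nu}P(i\partial_t)a\qquad(t>0).
$$
After multiplication by $t^{\nu-1+d}$, this reads
$\sum_{j=0}^{d-1}b_j(t)\,t^ja^{(j)}=0$, where the $b_j$ are polynomials and
$b_{d-1}$ is a nonzero constant. If $d=1$, then $a=0$. If $d\ge2$, the vector
$V=(t^ja^{(j)})_{j\le d-2}$ satisfies $|V'|\le C|V|/t$ on bounded intervals and
vanishes to infinite order at $0$, so again $a=0$. This contradicts $F\ne0$.
\end{proof}

We now insert $\phi$ near the boundary. This creates a zero of order at least $m$
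and preserves the zeros already present.

\begin{lemma}\label{L:insert}
Let $f_0$ be a polynomial which is H-regular for $w_1,\dots,w_{m-1}$, as
witnessed by polynomial variations. There are points $w^{(n)}\in\bbD$ with
$|w^{(n)}|\to1$, and functions $f_n$ which are H-regular for
$w_1,\dots,w_{m-1},w^{(n)}$, such that $f_n(w^{(n)})\ne0$, $f_n\to f_0$ and
$K_{f_n}\to K_{f_0}$.
\end{lemma}

\begin{proof}
Let $f_0$ and $\phi$ vary independently in witnessing families, with joint
parameter $\tau$, which we suppress. Let $\mathcal P$ be the space of polynomials
of degree less than $m$.

We have $I\le A_{f_0}\le CI$, and $A_{f_0}$ raises the degree of a polynomial by a
bounded amount. So for $p\in\mathcal P$, the $n$th term of the series
$$
A_{f_0}^{-1}p=C^{-1}\sum_{n\ge0}(I-A_{f_0}/C)^np
$$
has degree $O(n)$ and exponentially small norm, and so does its
$\tau$-derivative. Hence $A_{f_0}^{-1}p$ is analytic in a fixed disk of radius
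greater than $1$, with $C^1$ dependence on $\tau$. At $\tau=0$, the Wronskian of a
basis of $A_{f_0}^{-1}\mathcal P$ is nonzero at some point of $\bbT$. After a
rotation we may assume that this point is $-1$. For small $\tau$ there is then a
basis $p_0,\dots,p_{m-1}$ of $\mathcal P$, of class $C^1$ in $\tau$, with
\begin{equation}\label{ej}
e_j:=A_{f_0}^{-1}p_j=(1+z)^j+O(|1+z|^m),\qquad\partial_\tau e_j=O(|1+z|^m).
\end{equation}

For $-1<r<1$ put $\gamma_r(z)=\frac{z+r}{1+rz}$ and
$T_rf=(f\circ\gamma_r)(\gamma_r')^{(\nu-1)/2}$. The maps
$U_rp=(p\circ\gamma_r)(\gamma_r')^{1/2}$ and
$\widetilde U_rp=(p\circ\gamma_r)(\gamma_r')^{\nu/2}$ are unitary on $H^2$ and
$\cA_\nu$, respectively, and tend weakly to $0$ as $|r|\to1$. Since
$M_{T_rf}=\widetilde U_rM_fU_r^*$ and $M_f$ is compact,
\begin{equation}\label{weak}
M_{T_rf}\to0\quad\text{and}\quad M_{T_rf}^*\to0\quad\text{strongly as }|r|\to1.
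\end{equation}
Put $f^r=f_0+T_r\phi$ and let $r\to1$. Then $f^r\to f_0$. By \eqref{weak} and
(F2), we have $K_{f^r}\to K_{f_0}$, and
$\mathcal J(K_{f^r})\to\mathcal J(K_{f_0})$ in $C^1$, where $\mathcal J$ refers to
$w_1,\dots,w_{m-1}$. Define
$$
\Phi_j^r=(1-r)^{-j}\langle p_j,K_{f^r}(\cdot,-r)\rangle_{H^2}\qquad(0\le j<m).
$$
The vector $\Phi^r$ is obtained from $(\partial_z^jK_{f^r}(0,-r))_{j<m}$ by an
invertible real-linear map of class $C^1$ in $\tau$. We claim that
$\Phi^r\to\Psi(\phi)$ in $C^1$.

Put $\widetilde f=T_{-r}f_0$ and $h_r=A_{\phi+\widetilde f}^{-1}1$. We have
$$
A_{f^r}^{-1}p_j=e_j-A_{f^r}^{-1}(A_{f^r}-A_{f_0})e_j,\qquad
U_r^*\bs_{-r}=(1-r^2)^{-1/2},
$$
and $U_r^*e_j=(1-r)^j(1-r^2)^{1/2}\kappa_{j,r}$ with
$\kappa_{j,r}=(e_j\circ\gamma_{-r})/\big((1-r)^j(1-rz)\big)$. Conjugating by $U_r$
therefore gives
\begin{equation}\label{Phi}
\Phi_j^r=\kappa_{j,r}(0)-\int_\bbD
\big(|\phi|^2+2\re(\phi\overline{\widetilde f}\,)\big)
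\kappa_{j,r}\overline{h_r}\,dA_\nu.
\end{equation}
Note that $1+\gamma_{-r}(z)=(1-r)(1+z)/(1-rz)$ and $|1-z|\le2|1-rz|$. So by
\eqref{ej}, we have $\kappa_{j,r}\to\kappa_j$ and $\partial_\tau\kappa_{j,r}\to0$
pointwise, uniformly in $\tau$, and both functions are bounded by
$C|1-z|^{-m}$. Their products with $\phi$ and $\partial_\tau\phi$ are thus
uniformly bounded. By \eqref{weak} and (F2), $h_r\to h_\phi$ in $H^2$, in the
$C^1$ sense. By \eqref{weak} again, the product of $\widetilde f$ or
$\partial_\tau\widetilde f$ with $h_r$ or $\partial_\tau h_r$ tends to $0$ in
$\cA_\nu$. So the terms of \eqref{Phi} and of its derivative which contain
$\widetilde f$ tend to $0$. The other terms converge to $\Psi_j(\phi)$ and its
derivative, by dominated convergence. This proves the claim.

The limit map $(\mathcal J(K_{f_0}),\Psi(\phi))$ vanishes at $\tau=0$ and has
surjective differential there. By (F1), there are parameters $\tau_r\to0$ for
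which $f^r$ is H-regular for $w_1,\dots,w_{m-1},-r$. Finally,
$f^r(-r)=f_0(-r)+\phi(0)(1-r^2)^{(1-\nu)/2}$ is nonzero for $r$ near $1$.
\end{proof}

A subspace of $\cA_\nu$ is \emph{zero-based} if it consists of all functions
vanishing on a given sequence, with multiplicities.

\begin{proposition}\label{P:kernel}
There are distinct points $w_1,w_2,\ldots\in\bbD\setminus\{0\}$ and a zero-based
subspace $\cM\subset\cA_\nu$ such that
\begin{equation}\label{key}
0\ne k_\cM(\cdot,w_m)\in z^m\cM\qquad\text{for every }m\ge1.
\end{equation}
For each single $m$, \eqref{key} also holds for a zero-based subspace of finite
codimension.
\end{proposition}

\begin{proof}
Start with $q_0=1$. Suppose that $q_{m-1}$ is B-regular for $w_1,\dots,w_{m-1}$.
Apply Lemmas \ref{L:pass}(1), \ref{L:insert} and \ref{L:pass}(2) in turn, and
multiply the result by the constant $\ve_n^{1/2}$ from the first of them. We
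obtain a new point $w_m\ne0$ and a polynomial $q_m$ which is B-regular for
$w_1,\dots,w_m$, with $q_m(w_m)\ne0$. Moreover $q_m$ and $K^{q_m}$ are as close as
we wish to $q_{m-1}$ and $K^{q_{m-1}}$ on any given compact set. Put
$\cM_m=q_m\cA_\nu$. By \eqref{kq},
\begin{equation}\label{stage}
k_{\cM_m}(w_m,w_m)>0,\qquad k_{\cM_l}(\cdot,w_m)\in z^m\cM_l\quad(l\ge m).
\end{equation}
This proves the last assertion.

Choose $r_m\uparrow1$ so that the zeros of $q_m$ in $\bbD$ lie in $|z|<r_m$. The
space $\cM_m^\perp$ has a basis of divided differences of $\bk_w$ at these zeros.
So the projection $P_{\cM_m}$ depends on the zeros continuously in norm. By
Rouch\'e's theorem there is $\ve_m>0$ with the following property. If $q$ is
analytic in $\bbD$ and $|q-q_m|<\ve_m$ on $|z|\le r_m$, then the subspace $\cM_m'$
defined by the zeros of $q$ in $|z|<r_m$ satisfies
$\|P_{\cM_m'}-P_{\cM_m}\|<1/m$.

Make the successive steps so small that $q_m$ converges to a function $q$ with
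$|q-q_m|<\ve_m$ on $|z|\le r_m$ for all $m$, and that
$k_{\cM_l}(w_m,w_m)\ge\frac12k_{\cM_m}(w_m,w_m)$ for all $l\ge m$. The spaces
$\cM_m'$ decrease to the zero-based subspace $\cM$ defined by $q$. Hence
$P_{\cM_l}\to P_\cM$ strongly, and $k_{\cM_l}(\cdot,w_m)\to k_\cM(\cdot,w_m)\ne0$
in norm. By \eqref{stage}, $k_{\cM_l}(\cdot,w_m)=z^mg_l$ with $g_l\in\cM_l$. Since
multiplication by $z^m$ is bounded below, $g_l$ converges, and its limit lies in
$\cM$.
\end{proof}

\section{Beurling-Lax theorems with part of the family}\label{S:BL}

Now let $\nu\ge1$ be arbitrary, and let $\cM\subset\cA_\nu(\cY)$ be an invariant
subspace with Bergman-inner family $\{\Theta_k\}$. Let $S$ be multiplication by
$z$ on $\cA_\nu(\cY)$. Since $\mu_{j+1}/\mu_j=(j+1)/(j+\nu)$, every
$g\in z^k\cA_\nu(\cY)$ satisfies
\begin{equation}\label{shift}
\|zg\|\le\|g\|\le\Big(1+\frac{\nu-1}{k+1}\Big)^{1/2}\|zg\|,\qquad
\|(I-S^*S)g\|\le\frac{\nu-1}{k+\nu}\|g\|.
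\end{equation}
Each $g\in z^k\cM$ is an orthogonal sum $e_0+zg_1$ with $e_0\in\cE_k$ and
$g_1\in z^k\cM$. Iterating $d$ times and using \eqref{shift}, we get
\begin{equation}\label{expand}
g=\sum_{i<d}z^ie_i+z^dg_d,\qquad e_i\in\cE_k,\quad g_d\in z^k\cM,\quad
\|g_d\|\le\Big(1+\frac{\nu-1}{k+1}\Big)^{d/2}\|g\|.
\end{equation}

\subsection{Generating subfamilies}

\begin{theorem}\label{T:approx}
For every $f\in\cM$ and $k\ge1$ there is a $\cU_k$-valued polynomial $p$ of degree
less than $k$ such that
$$
\|f-\Theta_kp\|_\nu\le e^{(\nu-1)/2}\|z^kf\|_\nu.
$$
If $\nu>1$, the right side tends to $0$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Apply \eqref{expand} to $g=z^kf$ with $d=k$. Write $e_i=z^k\Theta_ku_i$ and
$p=\sum z^iu_i$. Division by $z^k$ gives $f=\Theta_kp+g_k$, and
$\|g_k\|\le e^{(\nu-1)/2}\|z^kf\|$. For $\nu>1$ we have
$\|z^kf\|^2=\sum_j\mu_{j+k}\|f_j\|^2\to0$, since $\mu_j\downarrow0$.
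\end{proof}

\begin{theorem}\label{T:single}
For every $\nu>3$ there are a zero-based subspace $\cM\subset\cA_\nu$ and distinct
points $w_m\in\bbD$, none of them a common zero of $\cM$, such that
$$
\Theta_k(w_m)=0\qquad\text{whenever }k<m.
$$
Consequently, for every $m\ge1$, the subspace
$[\Theta_0\cU_0,\dots,\Theta_{m-1}\cU_{m-1}]$ has infinite codimension in $\cM$,
and so does $[\cM\ominus z^m\cM]$.
\end{theorem}

\begin{proof}
Take $\cM$ and $w_m$ from Proposition \ref{P:kernel}. For $k<m$ the space $\cE_k$
is orthogonal to $z^m\cM$, hence to $k_\cM(\cdot,w_m)$. So its elements vanish at
$w_m\ne0$, and $\Theta_k(w_m)=0$. The two subspaces in the statement therefore
vanish at $w_l$ for every $l\ge m$. Evaluations at these points are linearly
independent on $\cM$, since $\cM$ is invariant and none of them is zero on $\cM$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\nu\ge1$ and let $\Lambda$ be a nonempty set of nonnegative integers. The
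following are equivalent.
\begin{enumerate}
\item For every $\cY$, every invariant subspace $\cM\subset\cA_\nu(\cY)$ satisfies
$\cM=[\Theta_k\cU_k\colon k\in\Lambda]$.
\item The same equality holds for every invariant subspace of finite codimension
in the scalar space $\cA_\nu$.
\item For every $\cY$, two invariant subspaces of $\cA_\nu(\cY)$ with the same
spaces $\cE_k$, $k\in\Lambda$, coincide.
\item Either $\nu\le3$ or $\Lambda$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (4). If $\nu\le3$, then $\mathcal N=[\mathcal N\ominus z\mathcal N]$ for
every invariant subspace $\mathcal N\subset\cA_\nu(\cY)$. For $\nu=1$ this is in
\cite{Halmos}. For $1<\nu\le3$ it is Shimorin's theorem
\cite[Theorem 2.5 and Proposition 3.3]{Sh2}, whose hypothesis
$\|f-(1-\zeta z)^3f\|\ge\|f\|$, $\zeta\in\bbT$, passes from $\cA_\nu$ to
$\cA_\nu(\cY)$. Taking $\mathcal N=z^k\cM$ and dividing by $z^k$, we get
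$\cM=[\Theta_k\cU_k]$ for each $k$. If $\nu>3$ and $\Lambda$ is infinite, we use
Theorem \ref{T:approx}. So (4) implies (1). Clearly (1) implies (2), and it
implies (3) because $\Theta_k\cU_k=z^{-k}\cE_k$.

Suppose that (4) fails, and choose $m>\max\Lambda$. By Proposition
\ref{P:kernel}, there is $\cM\subset\cA_\nu$ of finite codimension such that
$0\ne k_\cM(\cdot,w_m)\in z^m\cM$. As before, $\Theta_k(w_m)=0$ for $k<m$, so (2)
fails. Put $\cM'=\{f\in\cM\colon f(w_m)=0\}$. Then $\cM'\ne\cM$, and
$z^k\cM'=z^k\cM\ominus\C k_\cM(\cdot,w_m)$ for $k\le m$. Hence $\cM$ and $\cM'$
have the same spaces $\cE_k$ for $k<m$, and (3) fails.
\end{proof}

\subsection{Exact representation by a sparse subfamily}

For integers $0=k_0<k_1<\cdots$, consider the piecewise constant version of
\eqref{BB},
\begin{equation}\label{Xi}
\Xi u=\sum_{j\ge0}\ \sum_{k_j\le k<k_{j+1}}z^k\Theta_{k_j}u_k.
\end{equation}
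Here $u_k\in\cU_{k_j}$ for $k_j\le k<k_{j+1}$, and $\|u\|^2=\sum\|u_k\|^2<\infty$.

\begin{theorem}\label{T:frozen}
Let $0<\ve<1$ and $\delta=(\ve/6\nu)^2$. Suppose that
$k_{j+1}\le(1+\delta)k_j+1$ for all $j$. Then, for every $\cY$ and every $\cM$,
the map $\Xi$ is a bijection onto $\cM$, and
$$
(1-\ve)\|u\|\le\|\Xi u\|_\nu\le(1+\ve)\|u\|.
$$
The sequence can be chosen with $O(\delta^{-1}\log n)$ terms below $n$.
Conversely, if $\nu>1$ and $\Xi$ is bounded below for $\cM=\cA_\nu$, then
$k_{j+1}/(k_j+1)$ is bounded, so there are at least $c\log n$ terms below $n$.
\end{theorem}

\begin{proof}
Put $d_j=k_{j+1}-k_j-1\le\delta k_j$ and $\beta=e^{\nu\delta/2}\le e^{1/72}$. Let
$x_j$ be the inner sum in \eqref{Xi}, and let $t_j$ be the norm of the
corresponding block of $u$.

Fix $j$, and write $k=k_j$ and $d=d_j$. Put $e_i=z^k\Theta_ku_{k+i}$,
$x^{(d)}=e_d$, and $x^{(i)}=e_i+zx^{(i+1)}$ for $0\le i<d$. These sums are
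orthogonal and $x^{(0)}=x_j$. So \eqref{shift} gives
\begin{equation}\label{block}
\|x^{(i)}\|\le t_j,\qquad\|x_j\|\ge t_j/\beta.
\end{equation}
Let $l\ge k_{j+1}$ and $g\in z^l\cM$. For $i\le d$, the function $z^{-i}g$ lies in
$z^{k+1}\cM$ and is thus orthogonal to $e_i$. Hence
$\langle x^{(d)},z^{-d}g\rangle=0$, and for $i<d$,
$$
\langle x^{(i)},z^{-i}g\rangle=\langle x^{(i+1)},z^{-i-1}g\rangle
-\langle x^{(i+1)},(I-S^*S)z^{-i-1}g\rangle.
$$
Sum these identities. For $i\le d$ we have $l-i\ge l/2$ and
$\|z^{-i}g\|\le\beta\|g\|$. So \eqref{shift} and \eqref{block} give
\begin{equation}\label{leak}
|\langle x_j,g\rangle|\le\frac{2\nu\beta d_j}{l}\,t_j\|g\|
\qquad(g\in z^l\cM,\ l\ge k_{j+1}).
\end{equation}

Let $y_j$ be the projection of $x_j$ onto $z^{k_{j+1}}\cM$. Write
$\Xi=\Xi_0+\Xi_1$, where $\Xi_0u=\sum(x_j-y_j)$ and $\Xi_1u=\sum y_j$. By
\eqref{leak}, $\|y_j\|\le2\nu\beta d_jt_j/k_{j+1}$. The vectors $x_j-y_j$ lie in
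the mutually orthogonal spaces $z^{k_j}\cM\ominus z^{k_{j+1}}\cM$, whose sum is
$\cM$. By \eqref{expand} they fill these spaces. Thus $\Xi_0$ is a contraction
onto $\cM$, bounded below by $\beta^{-1}-2\nu\beta\delta\ge1-\ve/12$.

For $i\le j$, another use of \eqref{leak} gives
$$
|\langle y_i,y_j\rangle|=|\langle x_i,y_j\rangle|
\le4\nu^2\beta^2\,\frac{d_id_j}{k_{j+1}^2}\,t_it_j.
$$
For each $j$ we have
$$
\sum_{i\le j}\frac{d_id_j}{k_{j+1}^2}\le\frac{d_j}{k_{j+1}}\le\delta,\qquad
\sum_{i>j}\frac{d_id_j}{k_{i+1}^2}
\le d_j\sum_{i>j}\Big(\frac1{k_i}-\frac1{k_{i+1}}\Big)\le\delta.
$$
By Schur's test, $\|\Xi_1\|^2\le8\nu^2\beta^2\delta\le\ve^2/4$. Hence $\Xi$ is
invertible and satisfies the stated bounds. The sequence
$k_{j+1}=k_j+1+\lfloor\delta k_j\rfloor$ has $O(\delta^{-1}\log n)$ terms below
$n$.

For $\cM=\cA_\nu$ we may take $\Theta_k=\mu_k^{-1/2}$. A lower bound for $\Xi$
then forces $\mu_{k_{j+1}-1}\ge c\mu_{k_j}$. Since $\mu_k\asymp(k+1)^{1-\nu}$, the
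last assertion follows.
\end{proof}

\begin{remark}
One may also ask when the spaces $\cE_k=z^k\Theta_k\cU_k$, $k\in\Lambda$, generate
$\cM$, without division by $z^k$. For $\nu>3$, no finite $\Lambda$ works for all
$\cM$, by Theorem \ref{T:single}, and the sequences of Theorem \ref{T:frozen}
always work. We do not decide this variant for an arbitrary infinite $\Lambda$
containing $0$. Nor do we claim that the value of $\delta$ in Theorem
\ref{T:frozen} is the best one.
\end{remark}

\section{Consequences for the associated linear system}\label{S:sys}

For integer $\nu$, the construction in \cite{BB} attaches to $\cM$ a time-varying
linear system. Its response to a pulse $u$ at time $k$ has $Z$-transform
$z^k\Theta_k(z)u$, and one Cholesky factorization is needed for each $k$.

Theorem \ref{T:frozen} shows that only the factorizations at the times $k_j$ are
needed: suitable delays of these pulse responses already synthesize $\cM$ stably.
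By Theorem \ref{T:main}, the pulse responses at any infinite set of times
determine $\cM$. For $\nu\le3$ the response at a single time does so. For
$\nu>3$, there are two different scalar subspaces of finite codimension whose
systems have the same pulse responses at all times up to any prescribed one.

\begin{thebibliography}{99}

\bibitem{ARS} A.~Aleman, S.~Richter and C.~Sundberg, {\em Beurling's theorem for
the Bergman space}, Acta Math. \textbf{177} (1996), 275--310.

\bibitem{BB} J.A.~Ball and V.~Bolotnikov, {\em Weighted Bergman spaces:
shift-invariant subspaces and input/state/output linear systems}, Integral
Equations Operator Theory \textbf{76} (2013), 301--356; arXiv:1209.3687.

\bibitem{BB3} J.A.~Ball and V.~Bolotnikov, {\em A Beurling type theorem in
weighted Bergman spaces}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013),
433--436.

\bibitem{BB2} J.A.~Ball and V.~Bolotnikov, {\em Weighted Hardy spaces: shift
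invariant and coinvariant subspaces, linear systems and operator model theory},
arXiv:1405.2974.

\bibitem{Beurling} A.~Beurling, {\em On two problems concerning linear
transformations in Hilbert space}, Acta Math. \textbf{81} (1949), 239--255.

\bibitem{CHS} R.~Clou\^atre, M.~Hartz and D.~Schillo, {\em A Beurling-Lax-Halmos
theorem for spaces with a complete Nevanlinna-Pick factor}, arXiv:1905.05804.

\bibitem{GR} I.S.~Gradshteyn and I.M.~Ryzhik, {\em Table of Integrals, Series,
and Products}, 7th ed., Academic Press, 2007.

\bibitem{Halmos} P.R.~Halmos, {\em Shifts on Hilbert spaces}, J. Reine Angew.
Math. \textbf{208} (1961), 102--112.

\bibitem{HP} H.~Hedenmalm and Y.~Perdomo, {\em Mean value surfaces with
prescribed curvature form}, J. Math. Pures Appl. \textbf{83} (2004), 1075--1107.

\bibitem{HZ} H.~Hedenmalm and K.~Zhu, {\em On the failure of optimal
factorization for certain weighted Bergman spaces}, Complex Variables Theory
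Appl. \textbf{19} (1992), 165--176.

\bibitem{Kulpa} W.~Kulpa, {\em The Poincar\'e-Miranda theorem}, Amer. Math.
Monthly \textbf{104} (1997), 545--550.

\bibitem{Lax} P.D.~Lax, {\em Translation invariant spaces}, Acta Math.
\textbf{101} (1959), 163--178.

\bibitem{LLZ} Z.~Lin, Y.~Lu and C.~Zu, {\em Weak and strong approximate spectral
synthesis in radial weighted Bergman spaces}, arXiv:2611.39403.

\bibitem{LXY} Z.~Lin, S.~Xu and T.~Yu, {\em The critical value for the
Beurling-type theorem in weighted Bergman spaces}, arXiv:2609.36723.

\bibitem{NP} I.~Nourdin and G.~Peccati, {\em Normal Approximations with Malliavin
Calculus}, Cambridge Univ. Press, 2012.

\bibitem{Sarkar} J.~Sarkar, {\em An invariant subspace theorem and invariant
subspaces of analytic reproducing kernel Hilbert spaces. I}, J. Operator Theory
\textbf{73} (2015), 433--441.

\bibitem{Sh1} S.~Shimorin, {\em Wold-type decompositions and wandering subspaces
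for operators close to isometries}, J. Reine Angew. Math. \textbf{531} (2001),
147--189.

\bibitem{Sh2} S.~Shimorin, {\em On Beurling-type theorems in weighted $\ell^2$
and Bergman spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1777--1787.

\bibitem{XY} S.~Xu and T.~Yu, {\em The Beurling-type theorem for powers of
weighted Bergman shifts}, arXiv:2610.37035.

\end{thebibliography}
\end{document}
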